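# A short proof of the energy-Morawetz estimates for Teukolsky equations in perturbations of Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the energy-Morawetz estimates of Ma and Szeftel for the Teukolsky wave/transport system on perturbations of Kerr, for all $|a|<m$. Superradiance is removed at top order by one explicit Fourier multiplier. Trapping is handled by one explicit third order differential multiplier, whose bulk is a sum of squares. The proof needs no scalar wave theorem, no decomposition into frequency regimes and no extension of the solution in time. Its only deep input is Millet's resolvent estimate in exact Kerr, which the original proof also uses. We also show that the accompanying redshift bound for $\underline A$ is false as originally stated, and prove a corrected version.

## 1. Introduction

### 1.1. Kerr stability conjecture

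The Kerr metrics $\mathbf g_{a,m}$, $|a|<m$, describe rotating vacuum black holes. The stability conjecture asserts that a vacuum solution starting close to one of them settles down, outside the black hole, to a nearby one. It was proved for $|a|\ll m$ in a series of works including [KS], [GKS]. Proofs for all $|a|<m$ appeared in 2026, by Hintz [H], for data with a partial polyhomogeneous expansion, and by Szeftel [Sz1]. The second rests on the estimates of Ma and Szeftel [MS26], which are the subject of this paper.

### 1.2. Teukolsky wave/transport system

The extreme curvature components $A$ and $\underline A$ solve the Teukolsky equations [T] of spin $s=+2$ and $s=-2$. Following Ma [Ma], one normalizes each component, calls it $\phi^{(0)}$, and adjoins two successive null derivatives $\phi^{(1)},\phi^{(2)}$. This gives three coupled wave equations and two transport equations, written out in Section 2.3.

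### 1.3. State of the art

**1.3.1. In Kerr.** Mode stability is due to Whiting [W]; see also [AMPW]. Energy-Morawetz estimates were proved in [DHR1] for $a=0$, in [Ma], [DHR2] for $|a|\ll m$, and in [SRTdC] for $|a|<m$. Millet [Mi] obtained resolvent estimates for $|a|<m$. For scalar waves and $|a|\le 0.75m$, He and Klainerman [HK] give a proof in physical space.

**1.3.2. In perturbations of Kerr.** The case $|a|\ll m$ is treated in [GKS]. For $|a|<m$, scalar waves are treated in [DHRT], [MS24], [SRT], and the Teukolsky system in [MS26]. The proof of [MS26] uses the microlocal multipliers of [MS24], and is adapted in [Sz2] to the setting of [Sz1]. We know of no other proof.

### 1.4. First version of the main result

**Theorem 1.1** (rough version). *Let $(\mathcal M,\mathbf g)$ be a perturbation of $\mathbf g_{a,m}$, $|a|<m$, in the sense of [MS26]. The energy, Morawetz and flux norms of order $k$ of $\phi^{(0)},\phi^{(1)},\phi^{(2)}$ on $\{\tau_1\le\tau\le\tau_2\}$ are bounded by their energy of order $k$ at time $\tau_1$ and by norms of the sources, uniformly in $\tau_1,\tau_2$.*

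**Remark 1.2.** The precise version is Theorem 4.1.

- In [MS26], $k=11$ for $s=+2$ and $k=14$ for $s=-2$. We allow $4\le k\le14$ and $9\le k\le 14$ respectively. For $s=-2$ we need fewer terms on the right-hand side.
- Theorem 7.1 of [MS26] also bounds $\nabla_4^p\underline A$, $p=0,1,2$, near the horizon. That bound needs two corrections, the main one for $p=2$ at top order. We prove the corrected bound and show by an example that both corrections are necessary. They do not affect Theorem 1.1.

### 1.5. Strategy of the proof

As in [MS26], we prove a top order estimate modulo lower order terms, and remove these using [Mi]. What is new is the proof of the top order estimate.

**1.5.1. Superradiance.** Let $W=\partial_\tau+\varpi(r)\partial_{\tilde\phi}$ be timelike outside the horizon. Let $w=\omega+\varpi(r)n$ be its symbol and $\Lambda=(1+\omega^2+n^2)^{1/2}$. Where $\varpi$ varies, $w/\Lambda$ stays away from zero on the light cone at high frequency. So $\Lambda\operatorname{sgn}w$ is locally independent of $r$ there, and it defines a positive conserved energy. We realize it as the $W$-energy of $\Theta\psi$, where $\Theta$ has symbol $|w/\Lambda|^{-1/2}$ near the cone.

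This bounds the energy before any analysis of trapping, and without using that superradiant frequencies are not trapped. The kernel of $\Theta$ can be taken compactly supported in time, so $\psi$ need not be extended.

Multipliers in $(\omega,n)$ alone go back to [DR2]. The closest earlier arguments are [DHRT], which allows errors in the elliptic region, and [SRT], which uses time averaged energies. Both decompose the solution into frequency regimes.

**1.5.2. Trapping.** Let $R$ be the Boyer–Lindquist radial vector field. There are two explicit combinations $U,Y$ of the Killing fields such that $[R,U]$ is a positive multiple of $Y$ and $[R,Y]$ is a positive multiple of $U$. Hence the multiplier $\sqrt\Delta\,UYR$ has a positive bulk for every $|a|<m$. Multipliers built from symmetry operators are due to Andersson and Blue [AB], and $Y$ is proportional to the trapping operator of [HK].

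**1.5.3. The coupling terms.** Here we follow earlier work. The triangular structure and the last integration by parts in Section 6.3 come from [Ma]. Using the transport equations to gain horizontal derivatives, and the radial cut-off in Section 7, come from [MS26]. The redshift argument is that of [DR1]. All of these are proved below.

### 1.6. Overview of the paper

Section 2 describes the setting and Section 3 collects vector field estimates. Section 4 states the main theorem and reduces it to two results. The first is proved in Sections 5 and 6, the second in Section 7.

## 2. Teukolsky equations in perturbations of Kerr

### 2.1. Kerr values

Put $\Delta=r^2-2mr+a^2$, $q=r+ia\cos\theta$ and $r_+=m+\sqrt{m^2-a^2}$. Fix $0<\delta\le\frac13$, $\delta_{\rm dec}>0$ and
$$0<\epsilon\ll\delta_{\mathcal H}\ll\delta_{\rm red}\ll\delta_{\rm BL}\ll1-|a|/m ,$$
with $\epsilon$ also small in terms of $\delta,\delta_{\rm dec}$. Implicit constants never depend on $\epsilon$ or on the times $1\le\tau_1<\tau_2$.

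We use the normalized coordinates $\tau=v_+-t_{\rm mod}(r)$, $\tilde\phi=\phi_+-\phi_{\rm mod}(r)$, where $(v_+,\phi_+)$ are ingoing Eddington–Finkelstein coordinates. They equal Boyer–Lindquist coordinates for $r_+(1+2\delta_{\rm BL})\le r\le12m$. The pair $(t_{\rm mod}',\phi_{\rm mod}')$ equals $(m^2/r^2,0)$ near the horizon and $(2(r^2+a^2)/\Delta-m^2/r^2,\,2a/\Delta)$ for $r\ge13m$. The level sets $\Sigma(\tau)$ are spacelike.

Set $\mathcal M=\{r\ge r_+(1-\delta_{\mathcal H})\}$, $\mathcal A=\partial\mathcal M$, and
$$\mathcal M_{\rm trap}=\{r_+(1+2\delta_{\rm BL})\le r\le10m\},\qquad \mathcal S=\{r_+(1+\tfrac12\delta_{\rm red})\le r\le r_+(1+2\delta_{\rm red})\}.$$

Let $T=\partial_\tau$, $\Phi=\partial_{\tilde\phi}$, $R=\partial_r^{\rm BL}$ and $P=(r^2+a^2)T+a\Phi$. The principal null pair is $e_3^K=\Delta^{-1}P-R$, $e_4^K=|q|^{-2}(P+\Delta R)$, and
$$h_K:=|q|^2\mathbf g_{a,m}^{-1}=\Delta R^2-\Delta^{-1}P^2+Q,\qquad Q=\partial_\theta^2+\Big(a\sin\theta\,T+\frac{\Phi}{\sin\theta}\Big)^2 .$$

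**Lemma 2.1.** *For $r>r_+$ let $U=\Delta^{-1/2}P$ and $Y=2\Delta^{1/2}T-\frac{r-m}{r}U$. Then*
$$[R,U]=\frac r\Delta Y,\qquad [R,Y]=\gamma U,\qquad \gamma=\frac{r(r-m)^2-m\Delta}{r^2\Delta}>0. \tag{2.1}$$
*The field $U$ is timelike. The field $Y$ is timelike for $r\ge4m$ and for $r$ close to $r_+$.*

*Proof.* Differentiate in $r$, and use $r>m$ and $(r-m)^2>\Delta$. In Kerr, $\mathbf g(U,U)=-|q|^2$, $\mathbf g(U,T)=-\Delta^{1/2}$ and $\mathbf g(T,T)\le-1+2m/r$. Hence $\mathbf g(Y,Y)\le-(r-m)^2+4m\Delta/r$. ∎

### 2.2. Assumptions on the spacetime

We work under the hypotheses of [MS26, Section 5], and list the part that is used. The manifold $\mathcal M$ carries a metric $\mathbf g$ and a null pair $(e_3,e_4)$. The horizontal bundle $\{e_3,e_4\}^\perp$ has an orthonormal frame $e_b$ and an induced connection $\dot{\mathbf D}$, with components $\nabla_3,\nabla_4,\nabla$. Put $\mathfrak d=\{\nabla_3,r\nabla_4,r\nabla\}$. The symbols $\Gamma_g,\Gamma_b$ denote any quantities with
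$$|\mathfrak d^{\le15}\Gamma_g|\lesssim\epsilon\min\big(r^{-2}\tau^{-\frac{1+\delta_{\rm dec}}2},\,r^{-1}\tau^{-1-\delta_{\rm dec}}\big),\qquad|\mathfrak d^{\le15}\Gamma_b|\lesssim\epsilon r^{-1}\tau^{-1-\delta_{\rm dec}} .$$

**(H1)** The $rr,\ r\tau,\ \tau\tau,\ rx,\ \tau x,\ xx$ components of $\mathbf g^{-1}-\mathbf g_{a,m}^{-1}$ are $r\Gamma_b,\ r\Gamma_g,\ \Gamma_g,\ \Gamma_b,\ \Gamma_g,\ r^{-1}\Gamma_g$. Here $x$ denotes angular coordinates.

**(H2)** The $(\tau,r,x)$ components of $e_4$, $e_3$, $e_b$ differ from their Kerr values by $(\Gamma_g,\Gamma_g,\Gamma_g)$, $(r\Gamma_g,r\Gamma_b,\Gamma_b)$, $(r\Gamma_g,r\Gamma_g,\Gamma_b)$ respectively.

**(H3)** There are horizontal 1-forms $\Omega_1,\Omega_2,\Omega_3$ with $x^i\Omega_i=0$, $\Omega_i\cdot\Omega_j=\delta_{ij}-x^ix^j$ and $\Omega_i\cdot{}^*\Omega_j=\in_{ijl}x^l$, where $(x^i)\in\mathbb S^2$ is the point $(\theta,\tilde\phi)$. The forms $\dot{\mathbf D}\Omega_i\cdot\Omega_j$ differ from their Kerr values by $\Gamma_g$ on $e_4$ and by $\Gamma_b$ on $e_3,e_b$.

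**(H4)** $[\nabla_3,\mathfrak d]$ is a combination of $\nabla_3$ and $r^{-1}\mathfrak d^{\le1}$ whose coefficients have 14 bounded $\mathfrak d$-derivatives. This is what the commutation formulas [GKS, Lemma 2.2.8] give under the assumed bounds on the Ricci and curvature coefficients.

### 2.3. The wave/transport system

Fix $s=\pm2$ and omit it from the notation. The unknowns $\phi=(\phi^{(p)})_{p=0,1,2}$ belong to $\mathfrak s_2(\mathbb C)$, the symmetric traceless anti-self-dual horizontal 2-tensors. We write $O(r^{-j})$ for a smooth $\tau$-independent coefficient that obeys this bound together with all its derivatives along $r\partial_r$ and the sphere. The wave equations are
$$\Big(\dot\square_2-\frac{4ia\cos\theta}{|q|^2}\nabla_T-\frac{4-2\delta_{p0}}{|q|^2}\Big)\phi^{(p)}=\mathbf L^{(p)}+\mathbf N_W^{(p)}, \tag{2.2}$$
where $\dot\square_2=\mathbf g^{\alpha\beta}\dot{\mathbf D}_\alpha\dot{\mathbf D}_\beta$ and, with $Z=\Phi+aT$,
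$$\begin{aligned}\mathbf L^{(0)}&=O(r^{-3})\phi^{(1)}+O(r^{-3})\nabla_{\mathcal X}^{\le1}\phi^{(0)},\\ \mathbf L^{(1)}&=O(r^{-3})\phi^{(2)}+O(r^{-3})\nabla_{\mathcal X}^{\le1}\phi^{(1)}+O(r^{-2})\nabla_Z^{\le1}\phi^{(0)},\\ \mathbf L^{(2)}&=O(r^{-3})\phi^{(2)}+O(r^{-2})\nabla_Z^{\le1}\phi^{(1)}+O(r^{-2})\phi^{(0)}.\end{aligned}$$
The field $\mathcal X=s(\Phi+a\sin^2\theta\,T)+O(r^{-1})\sin\theta\,\partial_\theta$ is horizontal for Kerr. The coefficients depend only on $(r,\theta)$. Those of $\phi^{(2)}$ and $\nabla_Z\phi^{(1)}$ in $\mathbf L^{(2)}$ are real.

The transport equations are, for $p=0,1$,
$$\nabla_e(f_p\phi^{(p)})=\lambda f_p\phi^{(p+1)}+\mathbf N_T^{(p)}. \tag{2.3}$$
For $s=+2$, $e=e_3$, $\lambda=|q|^{-2}$ and $f_p=\frac{r\bar q}{q}(r^2/|q|^2)^{p-2}$. For $s=-2$, $e=e_4$, $\lambda=\Delta|q|^{-4}$, and $f_p$ is the complex conjugate.

By construction of the system, eliminating $\phi^{(1)}$ from the two equations with $p=0$ gives, in Kerr, the Teukolsky equation for
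$$\Psi=|q|^4\phi^{(0)}\quad(s=+2),\qquad \Psi=|q|^4\Delta^{-2}\phi^{(0)}=\tfrac q{\bar q}\underline A\quad(s=-2). \tag{2.4}$$
All our estimates are a priori estimates for locally regular solutions. In particular $\underline A$ is regular across $r=r_+$.

The bounds for $\underline A$ itself, and only these, use the further equations
$$\dot\square_2\nabla_4^p\underline A=(2-p)\,\partial_r\Big(\frac{\Delta}{|q|^2}\Big)\nabla_3\nabla_4^p\underline A+O(1)(\nabla_4,\nabla,1)\nabla_4^{\le p}\underline A+\underline{\mathbf N}^{(p)}, \tag{2.5}$$
for $p=0,1,2$ and $r\le r_+(1+2\delta_{\rm red})$.

### 2.4. Energy, Morawetz and flux norms

Integrals are restricted to $\tau_1\le\tau\le\tau_2$. Here and in Section 4.1, spacetime integrals use the volume form of $\mathbf g$. Let $d\mathring\gamma$ be the round measure on $\mathbb S^2$, and put
$$\mathbf E[\psi](\tau)=\int_{\Sigma(\tau)}|\mathfrak d^{\le1}\psi|^2dr\,d\mathring\gamma,$$
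$$\mathbf M_\delta[\psi]=\int_{\mathcal M\setminus\mathcal M_{\rm trap}}\Big(\frac{|\nabla_T\psi|^2}{r^{1+\delta}}+\frac{|\nabla\psi|^2}r\Big)+\int_{\mathcal M}\Big(\frac{|\nabla_{\partial_r}\psi|^2}{r^{1+\delta}}+\frac{|\psi|^2}{r^3}\Big),$$
$$\mathbf F[\psi]=\int_{\mathcal A}|\mathfrak d^{\le1}\psi|^2d\tau\,d\mathring\gamma+\liminf_{c\to\infty}\int_{\underline\tau=c}\big(r^2|\nabla_T\psi|^2+|\mathfrak d^{\le1}\psi|^2\big)d\tau\,d\mathring\gamma .$$
Here $\underline\tau$ is the optical function defining null infinity, so that $\underline\tau-\tau-2r-4m\log r$ and its $\mathfrak d$-derivatives are bounded. The two densities in $\mathbf F$ dominate those of [MS26]. For a source $H$, put
$$\mathcal N_\delta[\psi,H]=\int_{\mathcal M}r^{1+\delta}|H|^2+\min\Big[\Big(\int_{\mathcal M_{\rm trap}}|H|^2\int_{\mathcal M_{\rm trap}}|\mathfrak d^{\le1}\psi|^2\Big)^{\frac12},\ \int_{\mathcal M_{\rm trap}}\tau^{1+\delta}|H|^2\Big].$$
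Finally, $\mathbf{EMF}_\delta=\sup_\tau\mathbf E+\mathbf M_\delta+\mathbf F$. A superscript $(k)$ means that $\mathfrak d^{\le k}$ is applied to the arguments.

### 2.5. Reduction to a fixed line bundle

By (H3), the map $X\mapsto(X\cdot\Omega_i)_i$ identifies the horizontal bundle isometrically with the pull-back of $T\mathbb S^2$. Both for $\mathbf g$ and for Kerr, elements of $\mathfrak s_2(\mathbb C)$ thus become sections of the pulled-back spin 2 line bundle. Denote its sphere connection and Laplacian by $\mathring\nabla$ and $\mathring\Delta$. The rotation fields $\mathsf L_1,\mathsf L_2,\mathsf L_3=\Phi$ act as Lie derivatives.

From now on
$$\mathfrak d=\{T,S,\mathsf L_i\},\qquad S=r\partial_r,\qquad \mathcal K=(T,\Phi),\qquad \Gamma=r^2\Gamma_g,\qquad d\mu=d\tau\,dr\,d\mathring\gamma .$$
By (H2) and (H3), $|\mathfrak d^{\le j}\psi|$ is equivalent to its former value for $j\le15$. Note that $r\Gamma_b$ is of type $\Gamma$. Integrals, norms, adjoints and divergences refer to $d\mu$. The norm $H^j(J)$ is taken over $r\in J$.

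Let $D=\dot{\mathbf D}^K-2ia\cos\theta\,|q|^{-2}T^\flat$, a unitary connection built from Kerr quantities. With $h=|q|^2\mathbf g^{-1}$, define the symmetric operators
$$\mathcal P=D_\alpha h^{\alpha\beta}D_\beta,\qquad \mathcal P_K=D_\alpha h_K^{\alpha\beta}D_\beta .$$
We write $\mathcal L$ for any operator of the form
$$\mathcal L=\mathcal P-V+\Gamma\mathfrak d^{\le1},\qquad V=V(r,\theta)=V_\infty+O(r^{-1})\ \text{real},\quad V_\infty\ge2 .$$
Coefficients $\Gamma$ of lower order terms need only have 14 derivatives.

**Lemma 2.2.** *There is a real function $V_*=O(r^{-2})$ of $(r,\theta)$ such that, for $r>r_+$,*
$$\mathcal P_K=R\Delta R-U^2+\mathcal O+V_*,\qquad\mathcal O=\mathring\Delta+a^2\sin^2\theta\,T^2+2aT\Phi-4ia\cos\theta\,T. \tag{2.6}$$
*With $\mathcal P_0=-r(2T-\partial_r)\partial_r\,r+\mathring\Delta$,*
$$\mathcal P_K=\mathcal P_0+O(1)T\mathfrak d^{\le1}+O(r^{-1})\mathfrak d^{\le2},\qquad h-h_K=\Gamma\,T\otimes\mathfrak d+r\Gamma_b\,\mathfrak d\otimes\mathfrak d. \tag{2.7}$$
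*The equations (2.2) take the form $\mathcal L\phi^{(p)}=F^{(p)}$, with $\mathcal L$ depending on $p$, and*
$$F^{(p)}=|q|^2\mathbf N_W^{(p)}+\Gamma\phi+\begin{cases}O(r^{-1})(\phi,\mathcal X\phi^{(0)}),&p=0,\\ O(r^{-1})(\phi,\mathcal X\phi^{(1)})+O(1)Z^{\le1}\phi^{(0)},&p=1,\\ c\,Z\phi^{(1)}+O(1)(\phi^{(0)},\phi^{(1)}),&p=2,\end{cases}\tag{2.8}$$
*where $c=c(r,\theta)=O(1)$ is real. Let $\mathcal G$ denote any term $O(1)T\phi+(O(r^{-1})+\Gamma)\mathfrak d^{\le1}\phi$. For $p=0,1$ and $r\ge13m$,*
$$\begin{aligned}(2T-\partial_r)(r\phi^{(p)})&=\mathbf N_T^{(p)}+\mathcal G&&(s=+2),\\ r\partial_r(r\phi^{(p)})&=r\mathbf N_T^{(p)}+(O(1)+\Gamma)\mathfrak d^{\le1}\phi&&(s=-2).\end{aligned}\tag{2.9}$$

*Proof.* Trivialize by $\psi\mapsto\psi(e_1,e_1)$, with $e_1=|q|^{-1}\partial_\theta$. The Kerr connection coefficients [KS, (14.13)] give $\dot{\mathbf D}^K=d+\frac{2i\cos\theta}{|q|^2\sin^2\theta}\Phi^\flat$. Thus $D=d+2i\zeta^\flat$ with
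$$\zeta=|q|^{-2}\Big(\frac{\cos\theta}{\sin^2\theta}\Phi-a\cos\theta\,T\Big),\qquad\zeta^\flat=O(r^{-2})dt+\big(\cos\theta+O(r^{-2})\sin^2\theta\big)d\phi. \tag{2.10}$$
Hence $\mathcal P_K=|q|^2(\square_{\mathbf g_{a,m}}+4i\zeta-4|\zeta|^2)$. Since $|q|^2|\zeta|^2=\cot^2\theta+O(r^{-2})$, this is (2.6). Inserting $R=\partial_r-(\frac{r^2+a^2}\Delta-\frac{m^2}{r^2})T-\frac a\Delta\Phi$, valid for $r\ge 13m$, gives the first part of (2.7). The second part is (H1).

In Kerr, $|q|^2(\dot\square_2-4ia\cos\theta|q|^{-2}\nabla_T)$ equals $\mathcal P_K$ plus a real $O(r^{-2})$ potential. For $\mathbf g$, it remains to compare connections and volume forms. By (H3), the difference $B$ of the two horizontal connections satisfies $h(B,\cdot)=\Gamma\mathfrak d$, and $B(\mathfrak d)$ is of type $\Gamma$.

In the frame $(T,S,\partial_x)$, the matrix $h_K^{-1}(h-h_K)$ is $r^{-1}\Gamma$ in its first two rows and in its angular block. So the ratio of the volume forms is $1+r^{-1}\Gamma$. Since $h=O(r)$ in this frame, both corrections have the form $\Gamma\mathfrak d^{\le1}$. Moving the real coefficient of $\phi^{(2)}$ in $\mathbf L^{(2)}$ into $V$ gives (2.8).

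Finally, (2.9) follows from (2.3), from $f_p=r+O(1)$, and from
$$\nabla_3=2T-\partial_r+O(r^{-1})T+(O(r^{-2})+r^{-1}\Gamma)\mathfrak d^{\le1},\qquad\nabla_4=\partial_r+(O(r^{-2})+r^{-2}\Gamma)\mathfrak d^{\le1}.\qquad ∎$$

## 3. Basic estimates for wave equations

### 3.1. An elliptic estimate

**Lemma 3.1.** *Let $J\subset(r_+,\infty)$ be compact, and let $N$ be a stationary vector field which is timelike for Kerr on $J$. For $j\ge0$ and $g$ defined for all $\tau\in\mathbb R$ and supported in $r\in J$,*
$$\|g\|_{H^{j+1}}\lesssim\sum_{|\alpha|=j}\|N\mathcal K^\alpha g\|+\|\mathcal P_Kg\|_{H^{j-1}}+\|g\|_{H^j}.$$

*Proof.* The form $h_K+CN\otimes N$ is positive definite for large $C$. Pairing $\mathcal P_Kg$ with $g$ gives the case $j=0$. Apply this case to $\mathfrak d^jg$ with $N=U$. It bounds $\|g\|_{H^{j+1}}$ by $\|Ug\|_{H^j}$ and the last two terms. Iterating, we may replace $\|Ug\|_{H^j}$ by $\|U^jg\|_{H^1}$. Now use the case $j=0$ once more, and recall that $U$ is a combination of $T$ and $\Phi$. ∎

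### 3.2. A first order multiplier

Let $\mathsf M=D_X+z$, with $X$ a real vector field and $z$ a function. Put
$$L=h^{\alpha\beta}\Re(D_\alpha u\,\overline{D_\beta u})+V|u|^2,\qquad\mathcal J^\alpha=h^{\alpha\beta}\Re(D_\beta u\,\overline{\mathsf Mu})-\tfrac12X^\alpha L .$$
Let $\mathcal F$ be the curvature of $D$ and $\nu=\Re z-\frac12\operatorname{div}X$. Then
$$\operatorname{div}\mathcal J=\Re\big((\mathcal P-V)u\,\overline{\mathsf Mu}\big)+K, \tag{3.1}$$
$$K=-\tfrac12(\mathrm{Lie}_Xh)(Du,Du)+\nu L-\tfrac12X(V)|u|^2+\Re\Big(h^{\alpha\beta}D_\beta u\,\overline{(\partial_\alpha z+\mathcal F(\partial_\alpha,X))u}\Big).$$
Write $K=K_0+\check K$, where $K_0$ is the value for $h=h_K$. Identify vector fields with their symbols, and let $\mathsf p=\Delta R^2-P^2/\Delta+Q$, with Hamilton field $H_{\mathsf p}$. The principal part of $K_0$ is the quadratic form $\frac12H_{\mathsf p}X+\nu\mathsf p$. Set
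$$\mathbf m[u]=r^{1-\delta}|(T,\partial_r)u|^2+r^{-1}|\mathfrak d^{\le1}u|^2,\qquad\mathbf e[u]=\tau^{-1-\delta_{\rm dec}}|\mathfrak d^{\le1}u|^2+\mathbf 1_{r\ge5m}|Tu|^2 .$$
The decay assumptions give
$$|\Gamma|\,|\mathfrak d^{\le1}u|\big(|Tu|+r^{-1}|\mathfrak d^{\le1}u|\big)\lesssim\epsilon\,\mathbf e[u],\qquad|\Gamma\mathfrak d^{\le1}u|^2\lesssim\epsilon^2\mathbf e[u]. \tag{3.2}$$

**Lemma 3.2.** *There are radii $r_+<r_1<3m$ and $13m<r_2<r_3$, with $r_1$ depending only on $a,m$, such that $Y$ is timelike on $(r_+,r_1]$. There is a field $W=T+\varpi(r)\Phi$, timelike for $r>r_+$, with $\operatorname{supp}\varpi'\subset(r_1,5m)$. There is a multiplier $\mathsf M$ for which the following hold, after a multiple of $|u|^2R$ is added to $\mathcal J$ in $r\ge r_2$.*

1. *On $[r_1,r_2]$, $\mathsf M=W$ and $K_0=\Delta\varpi'\,\Re(Ru\,\overline{\Phi u})$.*
2. *Elsewhere, $K_0\ge c(r)\mathbf m[u]-C\mathbf 1_{r\le r_3}|u||\mathfrak d^{\le1}u|$, where $c(r)$ is continuous, positive, and bounded below at infinity.*
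3. *The flux densities through $\Sigma(\tau)$ and $\mathcal A$ are comparable to $|\mathfrak d^{\le1}u|^2$, up to $C\mathbf 1_{r\le r_3}|u|^2$. For large $r$, the one through $\{r+\tau={\rm const}\}$ is comparable to $r^2|Tu|^2+|\mathfrak d^{\le1}u|^2$.*
4. *$|\mathsf Mu|\lesssim|Tu|+r^{-1}|\mathfrak d^{\le1}u|$ and $|\check K|\lesssim\epsilon\,\mathbf e[u]$.*

*Proof.* **Step 1.** The field $T+\frac a{r_+^2+a^2}\Phi$ is timelike for $r>r_+$ close to $r_+$. The field $P/(r^2+a^2)$ is timelike for all $r>r_+$, and $T$ is timelike for $r>2m$. Patch them by a partition of unity in $r$ to get $W$. For $h=h_K$, the Lagrangian $L$ is invariant under $T$ and $\Phi$. So the bulk of $W$ is exactly the term in item 1. We add to $W$ one term near the horizon and one near infinity.

**Step 2.** The field $G=\Delta R=P-\Delta e_3^K$ is smooth across the horizon. Modulo multiples of $\mathsf p$, which we adjust through $z$,
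$$\tfrac12H_{\mathsf p}(fG)\equiv f'G^2+f\big(PP'-(r-m)Q\big),\qquad P^2\equiv G^2+\Delta Q .$$
Since $|P'|=2r|T|\lesssim|P|+\sqrt Q$, we have $|PP'|\le\frac12(r-m)Q+(C_0-1)P^2$ on $[r_+,3m]$ for some $C_0$. Take $f=-e^{-1/(r_1-r)}$ for $r<r_1$ and $f=0$ for $r\ge r_1$. For a suitable $z$, the principal part is then at least
$$|f|\Big[\big((r_1-r)^{-2}-C_0\big)G^2+\big(\tfrac12(r-m)-C_0\Delta\big)Q+P^2\Big].$$
If $r_1-r_+$ is small, this is positive definite on $(r_+,r_1)$. At $r=r_+$ it vanishes only on multiples of $dr$.

On those covectors, $\frac12H_{\mathsf p}e_3^K=(r-m)(e_3^K)^2-P'e_3^K$ is positive. Let $\chi\ge0$ equal $1$ near $r_+$ and be supported in $r<r_1$. By compactness, $fG+c_2\chi e_3^K$ has a positive definite principal part on $[r_+,r_1)$ for small $c_2>0$. We add $c_1$ times this multiplier to $W$. The resulting field is
$$(W-c_1|f|P)+c_1\big(|f|\Delta+c_2\chi\big)e_3^K .$$
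Here $W=P/(r_+^2+a^2)+O(\Delta)T$, $\mathbf g_{a,m}(P,P)=-\Delta|q|^2$ and $\mathbf g_{a,m}(P,T)=-\Delta$. So the field is timelike on $[r_+,r_1]$ if $c_1$ and $r_1-r_+$ are small. Both properties persist down to $\mathcal A$, because $\delta_{\mathcal H}$ is small.

**Step 3.** For $r>r_2$ let $f=e^{-(r-r_2)^{-\delta}}$ and $f_1=\frac\delta2r^{-1-\delta}f$, so that $f'\ge2f_1$. Take $X=fR$ and $\nu=\frac{\Delta'}{2\Delta}f-f_1$. The principal part is
$$\Delta(f'-f_1)R^2+f_1P^2/\Delta+\nu Q+fP\,(P/\Delta)' .$$
The last term is bounded by $Cf(T^2+r^{-2}\Phi^2)$. For large $r_2$, the sum therefore controls $f$ times the derivative terms in $\mathbf m$.

We have $z=r^{-1}+O(r^{-1-\delta})$ at infinity. Write
$$\Delta z'\,\Re(Ru\,\bar u)=\operatorname{div}\big(\tfrac12\Delta z'|u|^2R\big)-\tfrac12(\Delta z')'|u|^2,$$
and move the divergence into $\mathcal J$. For large $r$, the terms $(\Delta z')'=O(r^{-1-\delta})$ and $X(V)=O(r^{-2})$ are dominated by $\nu V\ge r^{-1}$. By (2.10), the curvature term is bounded by $C(|Tu|^2+r^{-2}|\mathfrak d^{\le1}u|^2)$, and is dominated too. We add $c_0$ times this multiplier to $W$. This proves item 2.

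**Step 4.** On compact ranges of $r$, item 3 holds because the vector field is timelike when $c_0$ is small. For large $r$, (2.7) gives $h=-2r\,T\cdot S+O(1)\,\mathfrak d\cdot\mathfrak d$ up to errors $\Gamma$, and $h^{\tau\tau}=a^2\sin^2\theta-2m^2+O(r^{-1})+\Gamma$. So the fluxes of $T$ have the stated sizes. Those of Step 3 are bounded by the same quantities, since the terms $r^2\Re(Tu\,\overline{\partial_ru})$ cancel in $\mathcal J^\tau$. A small $c_0$ gives item 3.

Finally, $\mathrm{Lie}_X(h-h_K)$ has the same form as $h-h_K$ in (2.7), and the other terms of $\check K$ carry a factor $r^{-1}\Gamma$. Item 4 follows from (3.2). ∎

We take $\delta_{\rm BL}$ so small that $r_+(1+2\delta_{\rm BL})<r_1$. For $2\le k\le14$ define
$$\begin{aligned}\mathbf X[\psi]={}&\sup_\tau\mathbf E^{(k)}[\psi]+\int_{\mathcal A}|\mathfrak d^{\le k+1}\psi|^2+\limsup_{\ell\to\infty}\int_{r+\tau=\ell}\big(r^2|T\mathfrak d^{\le k}\psi|^2+|\mathfrak d^{\le k+1}\psi|^2\big)d\tau\,d\mathring\gamma\\&+\int_{r\notin[r_1,5m]}\mathbf m[\mathfrak d^{\le k}\psi]+\|(1,R,Y)\psi\|^2_{H^k([r_1,5m])},\end{aligned}$$
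$$\mathbf A[\psi]=\|r^{-1}\mathfrak d^{\le k}\psi\|^2,\qquad\|F\|_*=\|r^{\frac{\delta-1}2}\mathfrak d^{\le k}F\| .$$
Then $\int\mathbf e[\mathfrak d^{\le k}\psi]\lesssim\mathbf X[\psi]$, and
$$\mathbf{EMF}_\delta^{(k)}[\psi]\lesssim\mathbf X[\psi]. \tag{3.3}$$
Indeed, by (H2) and (H4), $\nabla_T$ applied to $k$ of the derivatives of Section 2.2 is bounded by $|T\mathfrak d^{\le k}\psi|+r^{-1}|\mathfrak d^{\le k+1}\psi|$. For the flux at infinity, average over $\ell\le r\le2\ell$ and use $\partial_r\underline\tau\simeq1$.

### 3.3. Estimates near infinity and near the horizon

**Lemma 3.3.** *There is $r_4>r_3$ such that, if $\mathcal L\psi=F$,*
$$\mathbf X_{r\ge2r_4}[\psi]\lesssim\mathbf E^{(k)}[\psi](\tau_1)+\|F\|_*^2+\|\psi\|^2_{H^{k+1}([r_4,2r_4])}.$$

*Proof.* Let $S_j=(S+1)\cdots(S+j)$. Since $\mathcal P_0=-2rT(S+1)+S(S+1)+\mathring\Delta$, we have $S_j\mathcal P_0=(\mathcal P_0-2jrT)S_j$. Let $u=\chi T^i\mathsf L^\beta S_j\psi$ with $i+|\beta|+j\le k$, where $\chi(r)$ vanishes for $r\le r_4$ and equals $1$ for $r\ge2r_4$. By (2.7), up to terms supported in $[r_4,2r_4]$,
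$$(\mathcal P-V)u=2jrTu+\chi\Big(\mathfrak d^{\le k}F+O(1)T\mathfrak d^{\le k}\psi+(O(r^{-1})+\Gamma)\mathfrak d^{\le k+1}\psi\Big).$$
For $j=0$ use the multiplier of Lemma 3.2. For $j\ge1$ use $T+c/r$ with $c>0$ small. Its fluxes and $\check K$ obey the same bounds. Up to terms that are smaller for large $r$, the sum of $K_0$ and the contribution of $2jrTu$ is at least
$$2jr|Tu|^2+cr\big(|\partial_ru|^2-2|Tu||\partial_ru|\big)+\frac cr\big(|\mathring\nabla u|^2+2|u|^2\big)-c\big(|\partial_ru|+(2j+1)|Tu|\big)|u| ,$$
which controls $\mathbf m[u]$.

Integrate (3.1) over $\{r+\tau\le\ell\}$, where all terms are finite, and sum over $u$. The Kerr errors are at most $Cr_4^{\delta-1}\int\mathbf m[\mathfrak d^{\le k}\psi]$, and the $\Gamma$ terms are bounded by (3.2). Absorb both and let $\ell\to\infty$. ∎

Let $\mathcal T=(T,\mathsf L_i)$ denote the derivatives tangent to the level sets of $r$.

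**Lemma 3.4.** *Let $b$ be a smooth stationary real function with $b\ge0$ at $r=r_+$. Suppose that, for $r\le r_+(1+2\delta_{\rm red})$,*
$$\mathcal P\psi=b\,e_3^K\psi+O(1)\mathcal T^{\le1}\psi+\big(O(r-r_+)+\Gamma\big)\mathfrak d^{\le1}\psi+F .$$
*If $\delta_{\rm red}$ is small, then, with all norms restricted to this region,*
$$\mathbf X_{r\le r_+(1+\delta_{\rm red})}[\psi]\lesssim\mathbf E^{(k)}[\psi](\tau_1)+\|F\|_{H^k}^2+\|\psi\|^2_{H^{k+1}(\mathcal S)} .$$
*If $\tau_2\ge\tau_1+1$, the initial energy may be restricted to $r\le r_+(1+\delta_{\rm red})$.*

*Proof.* Write $n=e_3^K$, so that $\mathsf p=\Delta n^2-2Pn+Q$. Commuting with $n$ adds $\Delta'$ to $b$. So $u=\mathcal T^\beta n^j\psi$, $|\beta|+j\le k$, satisfies
$$\mathcal Pu=(b+j\Delta')nu+O(1)\mathcal T^{\le1}\mathfrak d^{\le k}\psi+\big(O(r-r_+)+\Gamma\big)\mathfrak d^{\le k+1}\psi+\mathfrak d^{\le k}F .$$
Use (3.1) with $V=z=0$ and the timelike field $X=(1+C_1(r-r_+))(P+n)$. At $r=r_+$ the principal part of $K_0$ is
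$$C_1\big(P^2+\tfrac12Q\big)+(r_+-m)n^2+P'(P-n).$$
The term $(b+j\Delta')nu$ contributes $(b+j\Delta')|nu|^2\ge0$ and a term containing $\mathcal Tu$. Choose $C_1$ large and then $\delta_{\rm red}$ small. The total bulk, summed over $u$, then controls $|\mathfrak d^{\le k+1}\psi|^2$ up to $C|\mathfrak d^{\le k}(\psi,F)|^2$.

Apply this after a cut-off between $r_+(1+\delta_{\rm red})$ and $r_+(1+\frac32\delta_{\rm red})$. The lower order terms are absorbed by Poincaré's inequality in $r$, since the layer is thin.

For the last claim, cut $\psi$ off to the interior of $\mathcal S\cap\{\tau\le\tau_1+1\}$ and use the energy inequality backwards in time. This bounds the remaining initial energy by the other two terms. ∎

### 3.4. Local energy estimate

**Lemma 3.5.** *If $\mathcal L\psi=F$ and $\tau_2\le\tau_1+30$, then $\mathbf X[\psi]\lesssim\mathbf E^{(k)}[\psi](\tau_1)+\|F\|_*^2$. For the system, the same holds with $|q|^2\mathbf N_W$ in place of $F$.*

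*Proof.* Combine Lemma 3.3 with the standard energy inequality for $\mathfrak d^{\le k}\psi$, cut off to $r\le3r_4$; the boundary $\mathcal A$ is spacelike. This gives the claim with an extra term $\int\mathbf E^{(k)}d\tau$, which Grönwall's lemma removes. The coupling terms in (2.8) contribute only such a term. ∎

In particular, $\mathbf X$ is finite whenever the data and the sources have finite norms.

## 4. Statement and proof of the main theorem

### 4.1. Statement of the main theorem

Put
$$\mathbf D^{(k)}=\sum_{p=0}^2\Big(\mathbf E^{(k)}[\phi^{(p)}](\tau_1)+\mathcal N_\delta^{(k)}[\phi^{(p)},\mathbf N_W^{(p)}]\Big)+\sum_{p=0}^1\int_{\mathcal M}r^{-1+\delta}|\mathfrak d^{\le k+1}\mathbf N_T^{(p)}|^2 .$$
For $s=-2$, equations (2.3) and (2.4) give, on $\mathcal S$,
$$\nabla_4\underline A=O(1)\phi^{(0)}+O(1)\phi^{(1)}+\mathbf N',\qquad\mathbf N'=O(1)\mathbf N_T^{(0)}+\Gamma\phi^{(0)}, \tag{4.1}$$
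where the first two coefficients take their Kerr values. This defines $\mathbf N'$.

**Theorem 4.1.** *Assume (H1)–(H4) with $\epsilon$ small enough. Let $\phi$ solve (2.2) and (2.3), and let $1\le\tau_1<\tau_2$.*

*(a) Let $4\le k\le14$ if $s=+2$, and $9\le k\le14$ if $s=-2$. Then*
$$\sum_{p=0}^2\mathbf{EMF}_\delta^{(k)}[\phi^{(p)}]\lesssim\mathbf D^{(k)}. \tag{4.2}$$

*(b) Let $s=-2$, assume (2.5), and let $(k_0,k_1,k_2)=(14,14,13)$. Then*
$$\sum_{p=0}^2\mathbf{EMF}^{(k_p)}_{r\le r_+(1+\delta_{\rm red})}[\nabla_4^p\underline A]\lesssim\mathbf D^{(14)}+\sum_{p=0}^2\Big(\mathbf E^{(14)}[\nabla_4^p\underline A](\tau_1)+\int|\mathfrak d^{\le14}\underline{\mathbf N}^{(p)}|^2\Big), \tag{4.3}$$
*where the last sum is restricted to $r\le r_+(1+2\delta_{\rm red})$. If $\tau_2\ge\tau_1+1$, its energies may be restricted to $r\le r_+(1+\delta_{\rm red})$. One may take $k_2=14$ after adding $\int_{\mathcal S}|\mathfrak d^{\le15}\nabla_4\mathbf N'|^2$ to the right-hand side.*

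**Remark 4.2.** Part (a) contains the estimates for $\phi$ in [MS26, Theorem 7.1]. That theorem also asserts (4.3) with $k_2=14$ and no term in $\mathbf N'$. It includes $\int_{\Sigma(\tau_1)}|\mathfrak d^{\le12}\mathbf N_T^{(0)}|^2$ on the right, and always uses the smaller initial region, although its proof ends with the larger one. The following example shows that both of our changes are necessary.

Work in Schwarzschild. Put $\phi^{(1)}=\phi^{(2)}=0$ and
$$\underline A=\omega^{-16}e^{i\omega v_+}\beta(v_+)\,b,\qquad\omega\to\infty,$$
with $\beta$ a bump function and $b$ a stationary section. Define all sources by the equations. Since $e_4v_+=2$ and $e_3v_+=\nabla v_+=0$, the terms of size $\omega^{-13}$ in (2.5), $p=2$, cancel when $b$ solves a linear ODE in $r$. Take a nonzero solution. Then $\underline{\mathbf N}^{(p)}$ has size $\omega^{-14}$, while $\mathbf N_W$ and $\mathbf N_T$ have size $\omega^{-15}$.

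Choose $\beta$ so that the packet starts in $r_+(1+2\delta_{\rm red})<r<3m$ and reaches $\mathcal A$ before $\tau_2$. The right-hand side asserted in [MS26] stays bounded, whereas $\mathbf F^{(14)}[\nabla_4^2\underline A]\gtrsim\omega^2$.

Next, let the packet have width $\eta$, start just outside $r=r_+(1+\delta_{\rm red})$, and cross it within the time $\tau_2-\tau_1\simeq\eta$. As $\omega\to\infty$, the same right-hand side is $O(\eta^2)$, whereas the final energy of order 14 of $\nabla_4\underline A$ inside is $\gtrsim\eta$. So short intervals need the larger initial region.

### 4.2. Main intermediary results

Fix $k$ as in (a), assume $\tau_2\ge\tau_1+30$, and write $\mathbf D=\mathbf D^{(k)}$. Put
$$\mathbf X_2=\mathbf X[\phi^{(2)}],\qquad\mathbf X_p=\mathbf X[\phi^{(p)}]+\|\phi^{(p)}\|^2_{H^{k+1}([r_1,5m])}\quad(p=0,1),$$
and $\mathbf X_{\rm tot}=\mathbf X_0+\mathbf X_1+\mathbf X_2$.

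**Theorem 4.3.** *There is $\ell_0$ such that $\mathbf X_{\rm tot}\lesssim\mathbf D+\|\phi^{(0)}\|^2_{L^2(r\le\ell_0)}$.*

**Theorem 4.4.** *For every $\eta>0$, $\|\phi^{(0)}\|^2_{L^2(r\le\ell_0)}\le(\eta+C\epsilon^2)\mathbf X_{\rm tot}+C_\eta\mathbf D$.*

### 4.3. Proof of Theorem 4.1

These two theorems give $\mathbf X_{\rm tot}\lesssim\mathbf D$, and (3.3) gives (4.2). For $\tau_2<\tau_1+30$, use Lemma 3.5 instead.

For (b), note that near the horizon $\nabla_4$ and $\nabla$ have the form $O(1)\mathcal T^{\le1}+(O(r-r_+)+\Gamma)\mathfrak d^{\le1}$. So Lemma 3.4 applies to (2.5), with $b=(2-p)\Delta'$ at $r=r_+$. Apply it for $p=0,1,2$ in turn, with the lower powers of $\nabla_4$ as sources.

It remains to bound the terms on $\mathcal S$. There, (4.1) and (2.3) give
$$\nabla_4^2\underline A=(O(1)+\Gamma)(\phi,\mathbf N_T)+\nabla_4\mathbf N' .$$
By (a), the squared $H^{15}(\mathcal S)$ norms of $\phi$, $\mathbf N_T$ and $\mathbf N'$ are bounded by $C\mathbf D^{(14)}$. This proves (b). ∎

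## 5. Global energy-Morawetz estimates for one wave equation

### 5.1. Fourier multipliers

Take the Fourier transform along the flows of $T$ and $\Phi$, so that they become $i\omega$ and $in$. Put $\Lambda=(1+\omega^2+n^2)^{1/2}$. A *symbol* is a smooth real function $\vartheta(r,\omega,n)$, locally independent of $r$ outside $[r_1,5m]$, such that each $\partial_r^j\vartheta$ and $\Lambda\nabla_{\omega,n}\partial_r^j\vartheta$ is bounded.

The corresponding multiplier $\Theta$ acts on all tensor bundles. It commutes with $\mathcal K$, $\mathring\nabla$, $\mathcal O$ and functions of $(r,\theta)$. Also, $[R,\Theta]=\Theta'$ has symbol $\partial_r\vartheta$.

The *truncation* of $\Theta$ is obtained by multiplying its kernel by an even cut-off in $\tau$, equal to $1$ at $0$ and supported in $[-1,1]$. This convolves $\vartheta$ in $\omega$ with a real Schwartz function of integral $1$. So it gives another symbol, which differs from $\vartheta$ by $O(\Lambda^{-1})$, as do its $r$-derivatives.

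**Lemma 5.1.** *Let $\Theta$ be truncated, $b$ a bundle map, $I$ a unit time interval and $I^+$ its 2-neighbourhood. At each fixed $r$,*
$$\|\Theta g\|_{L^2(I)}\lesssim\|g\|_{L^2(I^+)},$$
$$\|[\Theta,b]\mathcal Kg\|_{L^2(I)}+\|\mathcal K[\Theta,b]g\|_{L^2(I)}\lesssim\sup_{I^+}|\mathcal K^{\le4}b|\,\|g\|_{L^2(I^+)} .$$

*Proof.* We may cut $b$ and $g$ off to $I^+$. The first bound is Plancherel's theorem. For the second, decompose $b$ into modes $b_\xi$, $\xi\in\mathbb R\times\mathbb Z$, so that $\sup|b_\xi|\lesssim\langle\xi\rangle^{-4}\sup|\mathcal K^{\le4}b|$. The commutator $[\Theta,b_\xi]$ is $b_\xi$ times the multiplier $\vartheta(\xi'+\xi)-\vartheta(\xi')$, and
$$\big(\langle\xi'\rangle+\langle\xi'+\xi\rangle\big)\,|\vartheta(\xi'+\xi)-\vartheta(\xi')|\lesssim\langle\xi\rangle .$$
Now integrate in $\xi$. ∎

### 5.2. Statement of the estimate

Let $w=\omega+\varpi(r)n$. Apply Lemma 3.1 with $N=W$ and $j=0$. It gives $\kappa>0$ with the following property. If the Fourier transform of $g$ is supported in $\{r\in\operatorname{supp}\varpi',\ |w|\le\kappa\Lambda\}$, then
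$$\|g\|_{H^1}\lesssim\|\mathcal P_Kg\|_{H^{-1}}+\|g\|. \tag{5.1}$$
Indeed, $\|Wg\|\le C\kappa\|g\|_{H^1}$ can be absorbed.

Choose a smooth function $\rho>0$ with $\rho(t)=|t|^{-1/2}$ for $|t|\ge\kappa$, and put $\vartheta_0=\rho(w/\Lambda)$. This symbol is bounded above and below, and
$$w\vartheta_0^2=\Lambda\operatorname{sgn}w\qquad\text{for }|w|\ge\kappa\Lambda. \tag{5.2}$$
Let $\Theta$ be the truncation of its multiplier, with symbol $\vartheta$.

Let $\chi_0(r)$ equal $1$ on $[r_1,5m]$ and be supported inside $\mathcal M_{\rm trap}$. Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\tau_1+4\le\sigma\le\tau_2-2$ put $\chi_\sigma(\tau)=\beta(\tau-\tau_1-2)\beta(\sigma-\tau)$, and define
$$\mathbf I[F,\psi]=\sup_\sigma\sum_{|\alpha|=k}\big|\Re\big\langle\chi_\sigma^2\chi_0\,\Theta\mathcal K^\alpha F,\ W\Theta\mathcal K^\alpha\psi\big\rangle\big| .$$

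**Theorem 5.2.** *If $\mathcal L\psi=F$, $2\le k\le14$ and $\tau_2\ge\tau_1+30$, then*
$$\mathbf X[\psi]\lesssim\mathbf E^{(k)}[\psi](\tau_1)+\|F\|_*^2+\mathbf A[\psi]+\mathbf I[F,\psi].$$

### 5.3. Proof of Theorem 5.2

Write $\mathbf X=\mathbf X[\psi]$ and $\mathbf A=\mathbf A[\psi]$. Let $\mathbf B_0$ be the right-hand side, and $\mathbf B=\mathbf B_0+(\mathbf B_0\mathbf X)^{1/2}+\epsilon\mathbf X$. It suffices to prove $\mathbf X\lesssim\mathbf B+(\mathbf B\mathbf X)^{1/2}$. By (3.2), for bounded $J$,
$$\|\mathcal P_K\psi\|_{H^{k-1}(J)}\lesssim\mathbf B_0^{1/2}+\epsilon\mathbf X^{1/2}. \tag{5.3}$$

**Step 1. The commuted equation.** Let $v=\mathcal K^\alpha\psi$ with $|\alpha|=k$, and $u=\Theta v$. By (2.6),
$$(\mathcal P-V)u=\Theta\mathcal K^\alpha F+\big(2\Delta\Theta'R+(\Delta\Theta')'\big)v+\mathrm{Err},$$
$$\mathrm{Err}=[\mathcal P-\mathcal P_K,\Theta\mathcal K^\alpha]\psi-\Theta\mathcal K^\alpha(\Gamma\mathfrak d^{\le1}\psi).$$
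Write $\mathcal P-\mathcal P_K$ in terms of $T,S,\mathring\nabla$. The only terms of $\mathrm{Err}$ with $k+2$ derivatives of $\psi$ are $[\Gamma,\Theta]\mathfrak d^2v$. Since $v$ contains a factor $\mathcal K$, Lemma 5.1 removes one derivative from them.

So on unit time intervals $\mathrm{Err}$ obeys the same $L^2$ bounds as $\Gamma\mathfrak d^{\le k+1}\psi$. With $\chi=\chi_\sigma$, (3.2) gives
$$\int\chi^2\big(|\mathrm{Err}|\,|\mathsf Mu|+|\check K|\big)\lesssim\epsilon\mathbf X .$$

**Step 2. The cancellation.** On $\operatorname{supp}\varpi'$, the commutator and the bulk $K_0$ contribute
$$\mathcal C=\Re\big\langle\chi^2\big(2\Delta\Theta'R+(\Delta\Theta')'\big)v,\ Wu\big\rangle+\Re\big\langle\chi^2\Delta Ru,\ \varpi'\Phi u\big\rangle .$$
Move one factor $\chi$ onto each copy of $v$. By Lemma 5.1, the commutators have $L^2$ norm at most $C\mathbf A^{1/2}$. They are supported within distance 1 of $\operatorname{supp}\chi'$, where the other factor is bounded by the energy. So the error is $O((\mathbf A\mathbf X)^{1/2})$.

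Now apply Plancherel's theorem. The terms without $R$ are purely imaginary and drop out. The others combine into
$$\Re\sum_n\int\Delta\,\partial_r(w\vartheta^2)\,R\widehat{\chi v}\;\overline{i\,\widehat{\chi v}} .$$
We have $\partial_r(w\vartheta^2)=\partial_r(w\vartheta_0^2)+O(1)$. By (5.2), the symbol $\Lambda^{-1}\partial_r(w\vartheta_0^2)$ is supported in $\{r\in\operatorname{supp}\varpi',\ |w|\le\kappa\Lambda\}$. Let $\Xi$ be its multiplier.

The operator $\Xi$ and its $r$-derivatives are bounded on $H^{\pm1}$. Hence (5.1) and (5.3) give, with norms over $[r_1,5m]$,
$$\|\Xi\chi v\|_{H^1}\lesssim\|\mathcal P_K(\chi v)\|_{H^{-1}}+\|\chi v\|\lesssim\mathbf B_0^{1/2}+\epsilon\mathbf X^{1/2} .$$
Since $\|R\chi v\|\lesssim\mathbf X^{1/2}$, we conclude that $|\mathcal C|\lesssim\mathbf B$.

**Step 3. The energy identity.** Multiply (3.1), for the multiplier of Lemma 3.2, by $\chi^2$ and integrate. The terms are treated as follows.

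- The fluxes through $\mathcal A$ and $\{r+\tau=\ell\}$ have the good sign, up to $\int_{\mathcal A}|u|^2\lesssim(\mathbf A\mathbf X)^{1/2}$.
- The errors in items 2 and 3 of Lemma 3.2 are $O((\mathbf A\mathbf X)^{1/2})$.
- The source contributes at most $\mathbf I[F,\psi]+C\|F\|_*\mathbf X^{1/2}$, because $\mathsf M=\chi_0W$ on $[r_1,5m]$.
- Where $\chi$ increases, Lemma 3.5 bounds the energy by $C\mathbf B_0$.
- Where $\chi$ decreases, we obtain a time average of $\mathbf E[u]$ with the good sign.

Averaging in $\sigma$ and using Steps 1 and 2, we find, with $I_0=[\tau_1+4,\tau_2-3]$,
$$\sup_{I\subset I_0,\ |I|=1}\int_I\mathbf E[u]\,d\tau+\int_{\tau\in I_0,\ r\notin[r_1,r_2]}c(r)\,\mathbf m[u]\lesssim\mathbf B. \tag{5.4}$$

**Step 4. Removing $\Theta$.** Let $\tilde\Theta$ be the truncated multiplier of $1/\vartheta_0$. Then $1-\tilde\Theta\Theta$ has symbol $O(\Lambda^{-1})$ and a kernel supported in $|\tau|\le2$. So $\mathcal Kv-\tilde\Theta\mathcal Ku$ is bounded by $v$ in $L^2$, locally in time. Thus (5.4) controls $\mathcal K^{k+1}\psi$ on compact ranges of $r$.

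Apply Lemma 3.1 with $j=k$ to cut-offs of $\psi$, and use (5.3). On $[\tau_1,\tau_1+10]$ use Lemma 3.5. For $\tau\le\tau_2-10$ we obtain $\|\psi\|_{H^{k+1}}^2\lesssim\mathbf B$ on two kinds of sets:

1. unit time intervals times compact subsets of $(r_+,\infty)$;
2. the whole time interval times compact subsets of $(r_+,r_1)\cup(r_2,\infty)$.

By the second bound, Lemmas 3.3 and 3.4 apply on $[\tau_1,\tau_2-10]$. Together with the first bound, they show that each unit interval there contains a time at which $\mathbf E^{(k)}[\psi]\lesssim\mathbf B$. Lemma 3.5 extends this to all of $[\tau_1,\tau_2]$. So the second bound also holds up to $\tau_2$, and Lemmas 3.3 and 3.4 give
$$\sup_\tau\mathbf E^{(k)}[\psi]+\mathbf X_{r\le r_+(1+\delta_{\rm red})}[\psi]+\mathbf X_{r\ge2r_4}[\psi]\lesssim\mathbf B. \tag{5.5}$$

**Step 5. The third order multiplier.** Let $\tilde\psi$ be $\psi$ times a cut-off which equals $1$ on $[\tau_1+1,\tau_2-1]\times[r_+(1+\delta_{\rm red}),2r_4]$ and has compact support in $(\tau_1,\tau_2)\times(r_+,3r_4)$. Let $g=\mathcal K^\alpha\tilde\psi$ with $|\alpha|=k-1$. By (5.5),
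$$\|\mathcal Pg\|_{H^1}^2+\|\mathcal P_K\tilde\psi\|_{H^{k-1}}^2\lesssim\mathbf B .$$
Let $i\mathsf u$ and $i\mathsf y$ be the symbols of $U$ and $Y$. Consider the skew-symmetric operator $\mathsf M_3=fR+\frac12f'$ with $f=\sqrt\Delta\,\mathsf u\mathsf y$. It is a differential operator of order three, and it commutes with $\mathcal O$. By (2.6) and an integration by parts in $r$,
$$-\Re\langle(\mathcal P_K-V_*)g,\mathsf M_3g\rangle=\sum_n\int\Big(\Delta f'-\tfrac12\Delta'f\Big)|R\hat g|^2+\Big(f\,\mathsf u\mathsf u'-\tfrac14(\Delta f'')'\Big)|\hat g|^2 .$$
By (2.1), $\mathsf u'=\frac r\Delta\mathsf y$ and
$$(\mathsf u\mathsf y)'=\gamma\mathsf u^2+\frac r\Delta\mathsf y^2. \tag{5.6}$$
So the right-hand side equals
$$\int\Big(\gamma\Delta^{3/2}|URg|^2+r\Delta^{1/2}|YRg|^2+r\Delta^{-1/2}|UYg|^2\Big)+O(\|g\|_{H^1}^2).$$

On the left, write $\mathcal P_K=\mathcal P-(\mathcal P-\mathcal P_K)$. After one integration by parts, the terms with $\mathcal P$ and $V_*$ are bounded by
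$$\big(\|\mathcal Pg\|_{H^1}+\|g\|_{H^1}\big)\big(\|Rg\|_{H^1}+\|g\|_{H^1}\big)\lesssim(\mathbf B\mathbf X)^{1/2} .$$
The operator $\mathcal P-\mathcal P_K$ is symmetric, so its contribution is $\pm\frac12\langle[\mathcal P-\mathcal P_K,\mathsf M_3]g,g\rangle$. The commutator has order four and coefficients $\mathfrak d^{\le4}\Gamma$. Two integrations by parts bound this term by $C\epsilon\int\tau^{-1-\delta_{\rm dec}}|\mathfrak d^{\le2}g|^2\lesssim\epsilon\mathbf X$. Hence
$$\|URg\|^2+\|UYg\|^2\lesssim\mathbf B+(\mathbf B\mathbf X)^{1/2} .$$

Apply Lemma 3.1, with $N=U$ and $j=k-1$, to $R\tilde\psi$ and $Y\tilde\psi$. It gives the same bound for $\|(R,Y)\tilde\psi\|^2_{H^k}$. On $[r_+(1+\delta_{\rm red}),r_1]$ and $[5m,2r_4]$ the field $Y$ is timelike. There, Lemma 3.1 with $N=Y$ and $j=k$ bounds all derivatives of order $k+1$. Together with (5.5), this proves the theorem. ∎

## 6. Proof of Theorem 4.3

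In this section and the next, $\mathbf X=\mathbf X_{\rm tot}$ and $\mathbf A=\sum_p\mathbf A[\phi^{(p)}]$. Call a quantity *negligible* if, for every $\eta>0$, it is at most $\eta\mathbf X+C_\eta(\mathbf D+\mathbf A+\epsilon\mathbf X)$. If $\mathbf Q$ is negligible, so is $(\mathbf Q\mathbf X)^{1/2}$.

### 6.1. Improved weights near infinity

**Lemma 6.1.** *For $p=0,1$ and large $\ell$, with a constant independent of $\ell$,*
$$\int_{r\ge2\ell}r^{-1+\delta}|\mathring\nabla^{\le1}\mathfrak d^{\le k}\phi^{(p)}|^2\lesssim\ell^{-1/6}\mathbf X+\mathbf D .$$

*Proof.* By (2.9), $r(2T-\partial_r)\partial_r(r\phi^{(p)})=\mathfrak d^{\le1}\mathcal G+O(r)\mathfrak d^{\le1}\mathbf N_T^{(p)}$ for both spins. So (2.7) and (2.8) give
$$(\mathring\Delta-V_\infty)\phi^{(p)}=\mathfrak d^{\le1}\mathcal G+O(r)\mathfrak d^{\le1}\mathbf N_T^{(p)}+|q|^2\mathbf N_W^{(p)}+\delta_{p1}\,O(1)\mathring\nabla^{\le1}\phi^{(0)} .$$
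Apply $\mathfrak d^j$, $j\le k$, which commutes with the operator on the left. Pair with $\chi^2r^{-1+\delta}\mathfrak d^j\phi^{(p)}$, where $\chi=\chi(r/\ell)$ rises from $0$ to $1$ on $[\ell,2\ell]$. The left-hand side controls the desired integral.

In the $\mathcal G$ term, integrate one derivative by parts. Since $\|\mathfrak d^{\le k}\mathcal G\|^2_{L^2(r\ge\ell)}\lesssim\mathbf X$, the bulk is at most $C\ell^{\delta-1/2}\mathbf X$. The boundary terms are at most $C\ell^{\delta-1}\mathbf X$. The other terms are handled by Cauchy–Schwarz, first for $p=0$ and then for $p=1$. ∎

### 6.2. Horizontal derivatives

**Lemma 6.2.** *Let $p=0,1$ and fix $\ell$. The squared $L^2(r\le\ell)$ norms of the derivatives of $\mathfrak d^{\le k}\phi^{(p)}$ along $e^K,e_1^K,e_2^K$ are negligible.*

*Proof.* Let $u=\mathfrak d^j\phi^{(p)}$ with $j\le k$. On $r\le2\ell$, (2.3) gives $\|e^Ku\|^2\lesssim\mathbf A+\mathbf D+\epsilon^2\mathbf X$. Also $\|\mathcal Pu\|^2+\|\mathfrak du\|^2\lesssim\mathbf X+\mathbf D$ there, because only $k$ derivatives of $\phi^{(2)}$ occur.

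Pair $\mathcal Pu$ with $\chi^2u$, where $\chi(r)$ equals $1$ for $r\le\ell$ and vanishes for $r\ge2\ell$. On $\mathcal A$ and on the two time slices, the fundamental theorem of calculus gives $\int\chi^2|u|^2\lesssim\mathbf D+(\mathbf A\mathbf X)^{1/2}$. So the boundary terms are negligible, and hence so is $|\int\chi^2h(Du,Du)|$. Finally, in the Kerr frame,
$$|q|^{-2}h_K(Du,Du)=|e_1^Ku|^2+|e_2^Ku|^2-\Re\big(e_3^Ku\,\overline{e_4^Ku}\big),$$
and one factor of the last product is $e^Ku$. ∎

On $[r_1,5m]$ the fields $R,e^K,e_1^K,e_2^K$ form a frame. Therefore
$$\mathbf X_p\lesssim\mathbf X[\phi^{(p)}]+\text{negligible},\qquad p=0,1,2. \tag{6.1}$$

### 6.3. The coupling terms

We show by induction on $p$ that $\mathbf X_p$ is negligible. Suppose this is known for $p'<p$.

First, $\|F^{(p)}\|_*^2$ is negligible. In (2.8), the terms $|q|^2\mathbf N_W$, $\Gamma\phi$ and $O(r^{-1})\phi$ contribute $\mathbf D$, $\epsilon^2\mathbf X$ and $\mathbf A$. The term $O(r^{-1})\mathcal X\phi^{(p)}$ contributes $C\ell^{-1}\mathbf X$ on $r\ge\ell$, and Lemma 6.2 covers $r\le\ell$. For $p'<p$, Lemma 6.1 gives
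$$\|Z^{\le1}\phi^{(p')}\|_*^2\le C_\ell\mathbf X_{p'}+C(\ell^{-1/6}\mathbf X+\mathbf D).$$
Since $\ell$ is arbitrary, all of these are negligible.

Next, $\mathbf I[F^{(p)},\phi^{(p)}]$ is negligible. For $p\le1$ it is at most $C\|F^{(p)}\|_*\mathbf X_p^{1/2}$. For $p=2$ we treat the terms of (2.8) separately.

- The term $\mathbf N_W^{(2)}$ contributes at most $C(\mathbf D+(\mathbf D\mathbf X)^{1/2})$. This follows from Cauchy–Schwarz, whichever entry realizes the minimum in $\mathcal N_\delta$.
- The term $\Gamma\phi$ contributes $O(\epsilon\mathbf X)$.
- For $O(1)(\phi^{(0)},\phi^{(1)})$, integrate $W$ by parts to get $C((\mathbf X_0+\mathbf X_1)\mathbf A)^{1/2}$.

There remains $cZ\phi^{(1)}$. Let $v=\mathcal K^\alpha\phi^{(1)}$. On $\operatorname{supp}\chi_0$, (2.3) gives $\mathcal K^\alpha\phi^{(2)}=\lambda^{-1}ev+g$, with $\|g\|_{H^1}^2\lesssim\mathbf X_1+\mathbf D$. By Lemma 5.1, we may commute $\Theta$ with $e$ at the same cost. We are left with
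$$\Re\big\langle\chi_\sigma^2\chi_0\,c\,\lambda^{-1}Z\Theta v,\ We\,\Theta v\big\rangle .$$
The coefficient and the three vector fields $Z,W,e$ are real. Integrating each of them by parts once turns this expression into its own negative, up to $O(\|\Theta v\|_{H^1}^2)$. So it is $O(\mathbf X_1)$.

Theorem 5.2 and (6.1) now show that $\mathbf X_p$ is negligible. Hence $\mathbf X$ is negligible, and for small $\epsilon$,
$$\mathbf X\lesssim\mathbf D+\mathbf A. \tag{6.2}$$

### 6.4. Lower order terms

We claim that for each $\eta>0$ there is $\ell$ with
$$\mathbf A\le\eta\mathbf X+C_\eta\big(\mathbf D+\epsilon\mathbf X+\|\phi\|^2_{L^2(r\le\ell)}\big). \tag{6.3}$$
The region $r\ge\ell$ contributes $C\ell^{-1}\mathbf X$. Outside $[r_1,5m]$, and within time 1 of $\tau_1$ or $\tau_2$, the norm $\mathbf X$ controls $k+1$ derivatives. There (6.3) is ordinary interpolation.

For the remaining region, let $\psi=\phi^{(p)}$, and define $\tilde\psi$ and $g$ as in Step 5 of Section 5.3. Multiply (5.6) by $|\hat g|^2$ and integrate by parts in $r$. This gives
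$$\|Ug\|^2\lesssim\|UYg\|\,\|Rg\|\lesssim\mathbf X^{1/2}\|R\tilde\psi\|_{H^{k-1}} .$$
Lemma 3.1, with $j=k-1$, and the wave equations then give
$$\|\tilde\psi\|_{H^k}^2\lesssim\mathbf X^{1/2}\|R\tilde\psi\|_{H^{k-1}}+\|\phi\|^2_{H^{k-1}(r\le3r_4)}+\mathbf D+\epsilon^2\mathbf X .$$
Since $\mathbf X$ controls $R\tilde\psi$ and $\phi$ in $H^k$, interpolation with $\|R\tilde\psi\|_{H^{-1}}\lesssim\|\tilde\psi\|$ and $\|\phi\|$ proves (6.3).

Finally, on bounded ranges of $r$, Hardy's inequality reads
$$\|g\|_{H^j}\lesssim\|\Delta g\|_{H^{j+1}}\qquad\text{for }g\in L^2. \tag{6.4}$$
It follows by writing $g(r)$ as the mean of $\partial_r((r-r_+)g)$ between $r_+$ and $r$. Using (2.3) twice, with (6.4) if $s=-2$, we get $\|\phi\|^2\lesssim\|\phi^{(0)}\|^2_{H^4}+\mathbf D$ on $r\le\ell$. Since $k+1\ge5$, the $H^4$ norm interpolates between $\mathbf X_0$ and $L^2$. Together with (6.2) and (6.3), this proves Theorem 4.3. ∎

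## 7. Weak Morawetz estimates

Let $\mathbf T_s$ be the Teukolsky operator of $\mathbf g_{a,m}$, with principal part $|q|^2\square$, in the normalization (2.4). For $s=-2$, the spin weighted function is the complex conjugate of $\Psi$.

Let $\mathfrak t$ be the time function of [Mi], and let $\mathcal R(\sigma)$ be the resolvent of $\mathbf T_s$ at the frequency $\sigma$ dual to $\mathfrak t$. On $r>r_+(1-\delta_{\mathcal H})$, put
$$\|g\|_{j,l,\hbar}^2=\int r^{2l}|(\hbar r\partial_r,\hbar\mathring\nabla)^{\le j}g|^2\,r^2dr\,d\mathring\gamma .$$

**Theorem 7.1** (Millet [Mi, Proposition 7.2 and Section 8]). *Assume*
$$-\tfrac32-s-|s|<l<-\tfrac12,\qquad j+l>-\tfrac12-2s,\qquad j>\tfrac12+s .$$
*There is $c>0$ such that, uniformly in real $\sigma\ne0$,*
$$\|\mathcal R(\sigma)g\|_{j,l,1}\lesssim\|g\|_{j,l,1}\quad(|\sigma|\le c),\qquad\|\mathcal R(\sigma)g\|_{j,l,|\sigma|^{-1}}\lesssim\|g\|_{j,l-1,|\sigma|^{-1}}\quad(|\sigma|\ge c).$$
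*For smooth compactly supported $f$, the forward solution of $\mathbf T_s\Psi=f$ is $\frac1{2\pi}\int_{\mathbb R}e^{-i\sigma\mathfrak t}\mathcal R(\sigma)\hat f(\sigma)\,d\sigma$.*

Take $l=-\frac32-s-|s|+\frac\delta4$, with $j=3$ for $s=+2$ and $j=5$ for $s=-2$. Both bounds give $\|\mathcal R(\sigma)g\|_{0,l,1}\lesssim\|g\|_{j,l,1}$. The coordinates of [Mi] differ from ours by shifts depending on $r$, bounded with all their $S$-derivatives. So Plancherel's theorem gives, for every $\tilde\Psi$ vanishing near $\tau=\tau_1$,
$$\|\tilde\Psi\|^2_{L^2(r\le\ell_0)}\lesssim\int r^{-1+\delta/2}\,\big|\mathfrak d^{\le j}\big(r^{-s-|s|}\mathbf T_s\tilde\Psi\big)\big|^2. \tag{7.1}$$
To reduce to smooth compactly supported sources, extend $\mathbf T_s\tilde\Psi$ past $\tau_2$ by a Sobolev extension, cut it off at large $r$, and mollify. By finite speed of propagation, the first two operations do not change $\tilde\Psi$ in the region considered.

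*Proof of Theorem 4.4.* Let $\mathscr T$ be $\mathbf T_s$ conjugated by the factor in (2.4), so that it acts on $\phi^{(0)}$. It has the form $\mathcal P_K+O(r)e^K+O(1)\mathfrak d^{\le1}$ for large $r$. Eliminating $\phi^{(1)}$ between (2.8) and (2.3) gives
$$\varsigma\,\mathscr T\phi^{(0)}=O(r^2)\mathbf N_W^{(0)}+O(1)\mathbf N_T^{(0)}+\Gamma\mathfrak d^{\le2}\phi, \tag{7.2}$$
where $\varsigma=1$ for $s=+2$ and $\varsigma=\Delta/r^2$ for $s=-2$. With up to $k-1$ derivatives, the right-hand side contributes at most $C(\mathbf D+\epsilon^2\mathbf X)$ to the norm in (7.1).

Let $\chi_1=\beta(2(\tau-\tau_1)-1)$. By Lemma 3.5, the energy on $[\tau_1,\tau_1+1]$ is at most $C\mathbf D$. It therefore suffices to bound $\chi_1\phi^{(0)}$.

**The case $s=-2$.** Apply (7.1) to $\chi_1\Psi$. Near the horizon, $\Delta^3\mathbf T_{-2}(\chi_1\Psi)$ is a smooth multiple of $\varsigma\mathscr T(\chi_1\phi^{(0)})$. Using (6.4) three times, we need $5+3=8\le k-1$ derivatives of the latter. By (7.2), only the commutator remains. For large $r$, (2.9) gives
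$$[\mathscr T,\chi_1]\phi^{(0)}=-2\chi_1'\,r\partial_r(r\phi^{(0)})+O(1)\mathfrak d^{\le1}\phi^{(0)}=O(r)\mathbf N_T^{(0)}+(O(1)+\Gamma)\mathfrak d^{\le1}\phi ,$$
up to bounded factors depending on $\tau$. The commutator is supported in $[\tau_1,\tau_1+1]$, so it contributes at most $C\mathbf D$.

**The case $s=+2$.** Let $\chi_2=\chi_2(r/\ell)$ equal $1$ for $r\le\ell$ and vanish for $r\ge2\ell$, with $\ell\ge\ell_0$ large. Apply (7.1) to $\chi_1\chi_2\Psi$; now $j=3\le k-1$. The commutator with $\chi_1$ is supported in $r\le2\ell$ and contributes $C_\ell\mathbf D$. The other commutator is supported in $\ell\le r\le2\ell$, and by (2.9),
$$[\mathscr T,\chi_2]\phi^{(0)}=O(r)T\phi^{(0)}+O(1)\mathfrak d^{\le1}\phi^{(0)}=O(1)\big(\mathfrak d^{\le1}\phi^{(0)},\mathbf N_T^{(0)},\mathcal G\big),$$
uniformly in $\ell$. Since $k\ge4$, Lemma 6.1 bounds its contribution by $C(\ell^{-\delta/2}\mathbf X+\mathbf D)$. Choosing $\ell$ large proves the theorem. ∎
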